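\documentclass[10pt]{amsart}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ct}{\mathsf{ct}}
\newcommand{\rt}{\mathsf{rt}}
\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\MM}{\overline{\mathcal M}}
\newcommand{\CC}{\mathcal C}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathrm R}
\newcommand{\RH}{{R\hspace{-0.5pt}H}}
\newcommand{\PH}{{P\!H}}
\newcommand{\IH}{{I\!H}}
\newcommand{\IC}{\mathrm{IC}}

\title{Hard Lefschetz for tautological rings without Poincar\'e duality}
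\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tautological ring, Faber conjectures, moduli of curves, hard Lefschetz theorem}
\subjclass[2020]{14H10, 14C17, 32S60, 14D07}

\begin{document}

\begin{abstract}
Petersen asked whether the tautological rings of $\M_{g,n}^\ct$ and $\M_{g,n}^\rt$ satisfy the injectivity half of the hard Lefschetz theorem, so that they are at least as large above the middle degree as below it. We prove this in cohomology, for all $n$ and all ample classes, on $\M_{g,n}^\ct$ for $g\leq 3$ and on $\M_{g,n}^\rt$ for $g\leq 5$. In the second case the inequality of ranks holds in the Chow ring as well. On $\M_{g,n}^\ct$ we also prove it for all $g$ and $n$ up to a loss which depends only on the codimension. The general question remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $g\geq 2$, and let $\M_{g,n}^\rt\subset\M_{g,n}^\ct\subset\MM_{g,n}$ be the moduli spaces of stable curves with rational tails and of compact type. If $X$ is one of these two spaces, we write $R^\bullet(X)$ for its tautological ring and $\RH^{2d}(X)$ for the image of $R^d(X)$ in cohomology. The ring $R^\bullet(X)$ is one-dimensional in codimension
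$$ s=\begin{cases} 2g-3+n & \text{if } X=\M_{g,n}^\ct,\\ g-2+n & \text{if } X=\M_{g,n}^\rt,\end{cases}$$
and zero above it. Faber \cite{faber} conjectured that $R^\bullet(\M_g)$ has the properties of the algebraic cohomology of a smooth projective variety of dimension $s$, including Poincar\'e duality and hard Lefschetz. Poincar\'e duality was later conjectured for all the spaces $X$.

Poincar\'e duality is false. Petersen \cite{petersen} showed that it fails on $\M_{2,n}^\ct$ for $n\geq 8$. Canning, Larson and Schmitt \cite{cls} extended this to $\M_{g,n}^\ct$ whenever $2g+n\geq 12$, and Pixton \cite{pixton} disproved it on $\M_{25}$. In Petersen's examples the Betti numbers are always larger above the middle degree. He asked whether this is a general phenomenon, and whether it comes from a hard Lefschetz principle. We take this to mean that, for an ample class $L$ on $\MM_{g,n}$,
\begin{equation}\label{HL}
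L^{s-2d}\colon \RH^{2d}(X)\longrightarrow \RH^{2s-2d}(X)\quad\text{is injective for } 2d\leq s.
\end{equation}
On $\MM_{g,n}$ the corresponding statement is immediate from the hard Lefschetz theorem. But $X$ is not compact, and $s$ is not its dimension. Nor can one hope to prove \eqref{HL} by showing that the socle pairing is nondegenerate below the middle degree. Petersen's class of codimension $5$ stays in the kernel of the pairing when markings are added, and lies below the middle as soon as $n\geq 10$.

Our first result answers the question in low genus, for any number of markings.

\begin{thm}\label{mainthm}
Statement \eqref{HL} holds for every $n$ and every ample class $L$ in the following cases:
\begin{enumerate}[\normalfont(i)]
\item $X=\M_{g,n}^\ct$ and $g\leq 3$;
\item $X=\M_{g,n}^\rt$ and $g\leq 5$.
\end{enumerate}
In particular $\dim\RH^{2d}(X)\leq\dim\RH^{2e}(X)$ whenever $d\leq e\leq s-d$.
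\end{thm}

In case (ii) the inequalities hold also in the Chow ring (Corollary \ref{chow}). The inequality between complementary Betti numbers of $\M_{2,n}^\ct$ is due to Petersen, and the rational tails spaces with $g\leq 4$ are studied in \cite{pty}. The cases of most interest are $\M_{3,n}^\ct$ and $\M_{5,n}^\rt$.

In arbitrary genus we do not obtain \eqref{HL}. For curves of compact type we come within a distance of it that is independent of $g$ and $n$.

\begin{thm}\label{allgenus}
For all $g\geq 2$, $n\geq 0$, $d\geq 1$ and every ample class $L$, multiplication by $L^j$ is injective on $\RH^{2d}(\M_{g,n}^\ct)$ for
$$ j\leq s-2d-(6d^2+9d).$$
\end{thm}

Both statements about $\M_{g,n}^\ct$ are proved for all even classes that extend to $\MM_{g,n}$, so they apply to all algebraic cycle classes.

Let us describe the method. The socle pairing is given by integration against $\lambda_g$ or $\lambda_g\lambda_{g-1}$. By the descent lemma of Cattani, Kaplan and Schmid, the quotient of $H^\bullet(\MM_{g,n})$ by the annihilator of this class satisfies hard Lefschetz about $s$. The annihilator is treated with the relative hard Lefschetz theorem, which is strong enough for classes lying deep enough in the Leray filtration. This use of the Leray filtration comes from \cite{petersen}. Unlike in that paper, we only need the cohomology of local systems in degrees at most $2$. These general facts are collected in Section \ref{lefschetz}, and Theorem \ref{mainthm} is proved in Sections \ref{compacttype} and \ref{rationaltails}. In Section \ref{arbitrary} we prove Theorem \ref{allgenus}, by showing that any class can be detected on curves in which all but a bounded amount of the genus is carried by fixed tails.

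\subsection{Conventions}
We work over the complex numbers, and cohomology and Chow groups have rational coefficients. We write $\PH^k(X)=W_kH^k(X)$ for the image of $H^k(\MM_{g,n})$ in $H^k(X)$. The irreducible representation of $\Sp(2g)$ of highest weight $\lambda$ is $V_\lambda$, and $\V_\lambda$ is the associated local system on $\A_g$ or $\M_g^\ct$. Tate twists are omitted. The letter $L$ always denotes an ample class on $\MM_{g,n}$.

\section{Lefschetz modules and the Leray filtration}\label{lefschetz}

\subsection{Centers}
Let $M$ be a finite-dimensional graded $\Q[L]$-module, with $L$ in degree $2$. We say that $M$ has \emph{center at least $c$} if $L^j\colon M^k\to M^{k+2j}$ is injective whenever $k+j\leq c$. Thus \eqref{HL} says that $\RH^\bullet(X)$ has center at least $s$.

\begin{lem}\label{centers}
Modules with center at least $c$ are closed under submodules and extensions. If $M$ and $M'$ have centers at least $c$ and $c'$, then $M\otimes M'$, with the operator $L\otimes 1+1\otimes L$, has center at least $c+c'$.
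\end{lem}

\begin{proof}
The first statement is clear. Write $M$ as a sum of cyclic modules. It has center at least $c$ if and only if each summand, with lowest degree $a$ and highest degree $b$, satisfies $a+b\geq 2c$. By the Clebsch--Gordan formula the numbers $a+b$ add under tensor products.
\end{proof}

\subsection{The annihilator of the Hodge class}
Put
$$ G_{g,n}^\ct=H^\bullet(\MM_{g,n})/\Ann(\lambda_g),\qquad G_{g,n}^\rt=H^\bullet(\MM_{g,n})/\Ann(\lambda_g\lambda_{g-1}).$$
In the first definition we also allow $g=1$. The kernel of $H^\bullet(\MM_{g,n})\to H^\bullet(X)$ is spanned by classes pushed forward from the normalized boundary divisors outside $X$ \cite[Corollaire 8.2.8]{hodge3}. The relevant Hodge class vanishes on these divisors. We therefore have surjections
$$ \PH^\bullet(\M_{g,n}^\ct)\to G_{g,n}^\ct,\qquad \PH^\bullet(\M_{g,n}^\rt)\to G_{g,n}^\rt.$$

We use the descent lemma in the following form \cite{cks,cattani}; see also \cite{ahl}. Let $Y$ be a smooth projective orbifold of dimension $N$, and let $\theta$ be a product of $r$ nef divisor classes. Then $H^\bullet(Y)/\Ann(\theta)$ satisfies hard Lefschetz about degree $N-r$ for every ample class.

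\begin{prop}\label{descent}
The rings $G_{g,n}^\ct$ and $G_{g,n}^\rt$ satisfy hard Lefschetz for $L$ about the degrees $2g-3+n$ and $g-2+n$, respectively.
\end{prop}

\begin{proof}
Let $Y_1\to\MM_{g,n}$ be the bundle of rank one quotients of the Hodge bundle $\mathbb E$. Let $x_1$ be the class of the universal quotient and $K$ the universal kernel. Let $Y_2\to Y_1$ be the bundle of rank one quotients of $K$, with class $x_2$. Since $\mathbb E$ is nef, so are $x_1$ and $x_1+x_2$.

Mumford's relation $c(\mathbb E)c(\mathbb E^\vee)=1$ says that the Chern roots of $\mathbb E$ satisfy $\prod_i(t^2-x_i^2)=t^{2g}$. Hence $x_1^{2g}=0$, and $x_2^{2g-2}$ is divisible by $x_1$. Set
$$\theta_1=x_1^{2g-1},\qquad \theta_2=x_1^{2g-1}(x_1+x_2)^{2g-3}=x_1^{2g-1}x_2^{2g-3}.$$
Then $\theta_1$ is killed by $x_1$, and $\theta_2$ by both $x_1$ and $x_2$. So $H^\bullet(\MM_{g,n})$ surjects onto $H^\bullet(Y_i)/\Ann(\theta_i)$. By Poincar\'e duality the kernel is the annihilator of the pushforward of $\theta_i$. Since $1/c(\mathbb E^\vee)=c(\mathbb E)$ and $1/c(K^\vee)=(1-x_1)c(\mathbb E)$, these pushforwards are $\lambda_g$ and $\lambda_g\lambda_{g-1}$.

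The classes $L+x_1$ on $Y_1$ and $L+2x_1+x_2$ on $Y_2$ are ample, and they act as $L$ on the two quotients. The descent lemma gives the result, because $\dim Y_1-(2g-1)=2g-3+n$ and $\dim Y_2-(4g-4)=g-2+n$.
\end{proof}

\subsection{The Leray filtration}
Let $f\colon X\to B$ be proper, and put $m=3g-3+n=\dim X$. The decomposition theorem \cite{bbd,saito} gives
$$\R f_\ast\Q[m]\cong\bigoplus_i\mathcal P_i[-i]$$
with each $\mathcal P_i$ a semisimple Hodge module. We index the perverse Leray filtration by the degree on the base. That is, $F^jH^\bullet(X)$ is the sum of the groups $H^{j'}(B,\mathcal P_i)\subset H^{m+i+j'}(X)$ with $j'\geq j$. This subspace does not depend on the decomposition.

\begin{lem}\label{leray}
The subspace $F^jH^\bullet(X)$ is stable under $L$ and has center at least $m+j$. In particular $H^\bullet(\M_{g,n}^\ct)$ has center at least $n$.
\end{lem}

\begin{proof}
Multiplication by $L$ raises the total degree by $2$ and the perverse degree $i$ by at most $2$, so it preserves $F^j$. By relative hard Lefschetz, $L^i\colon\mathcal P_{-i}\to\mathcal P_i$ is an isomorphism. Thus $F^j/F^{j+1}$ satisfies hard Lefschetz about $m+j$, and Lemma \ref{centers} applies. For the last statement take $B=\M_g^\ct$ and $j=-(3g-3)$.
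\end{proof}

For the smooth map $\M_{g,n}^\rt\to\M_g$, the lemma says that the classes of ordinary Leray degree at least $p$ form a module with center at least $n+p$.

\section{Curves of compact type in genus two and three}\label{compacttype}

In this section $g\in\{2,3\}$, $X=\M_{g,n}^\ct$, and $F$ is the filtration associated with the Torelli map $t\colon X\to\A_g$, which is proper.

\subsection{A class with compact support}
Let $\overline\A_g$ be the second Voronoi compactification. The Torelli map extends to $\MM_{g,n}\to\overline\A_g$ \cite{namikawa}, and $X$ is the preimage of $\A_g$. The class $\lambda_g$ vanishes on a resolution of each boundary component of $\overline\A_g$, since after a finite cover the Hodge bundle has a trivial quotient there. By \cite[Proposition 8.2.7]{hodge3} it vanishes on the boundary itself. So we can choose a lift
$$\widetilde\lambda\in H^{2g}_c(\A_g).$$
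For any $\gamma\in H^\bullet(\MM_{g,n})$ we have $\int_X t^\ast\widetilde\lambda\cdot\gamma=\int_{\MM_{g,n}}\lambda_g\gamma$. We will use the nonvanishing of the Hodge integrals
\begin{equation}\label{hodgeintegrals}
\int_{\MM_{1,1}}\lambda_1,\qquad \int_{\MM_2}\lambda_1\lambda_2,\qquad \int_{\MM_3}\lambda_1^3\lambda_3=2\int_{\MM_3}\lambda_1\lambda_2\lambda_3 .
\end{equation}

\subsection{Cohomology of low degree on the base}

\begin{lem}\label{lowdegree}
Let $\mathcal S$ be a simple summand of $\mathcal P_i$. Let $a\in H^j(\A_g,\mathcal S)$ be nonzero, where $j<-g$ and $m+i+j$ is even. Then $\mathcal S$ is self-dual, and
$$\big\langle\widetilde\lambda\, a,\ \lambda_1^{-g-j}a\big\rangle\neq 0$$
for the duality pairing between $H^\bullet_c(\A_g,\mathcal S)$ and $H^\bullet(\A_g,\mathcal S)$.
\end{lem}

\begin{proof}
A simple perverse sheaf with support $Z$ has no cohomology below degree $-\dim Z$. In that degree it has cohomology only if it equals $\IC(Z,\Q)$. For $g=2$ this leaves only the class $1\in H^0(\A_2)$, and we conclude by \eqref{hodgeintegrals}.

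Let $g=3$. The locus $Z$ of products is the image of $\A_1\times\A_2$, and is irreducible of dimension $4$. If $\mathcal S$ is supported in $Z$, then $j=-4$ and $a$ is a multiple of $1\in\IH^0(Z)$. The pairing is then a nonzero multiple of $\int_{\MM_{1,1}}\lambda_1\cdot\int_{\MM_2}\lambda_1\lambda_2$.

Suppose that $\mathcal S$ is not supported in $Z$. Over $\A_3\setminus Z$ the map $t$ is the composite of the smooth projective map $f\colon\M_{3,n}^\rt\to\M_3$ and the finite surjective map $t_0\colon\M_3\to\A_3\setminus Z$. Hence $\mathcal S$ is a summand of $\IC(\A_3,t_{0\ast}\V_\lambda)$ for some $\V_\lambda\subset\R^qf_\ast\Q$, where $q=n+i$. The class $a$ lies in $\IH^p(\A_3,t_{0\ast}\V_\lambda)$ with $p=j+6\leq 2$. We have $|\lambda|\equiv q\pmod 2$, and $p+q=m+i+j$ is even. So $p\equiv|\lambda|\pmod 2$.

Consider first $p\in\{0,2\}$. Generically $t_0$ is an \'etale double cover of stacks, whose sheets are exchanged by the automorphism $-1$ of an abelian variety. Thus $t_{0\ast}\V_\lambda$ is generically the sum of $\V_\lambda$ and a quadratic twist of it. As $|\lambda|$ is even, the automorphism $-1$ acts by $-1$ on the twist, which therefore has no intersection cohomology. So $a\in H^p(\A_3,\V_\lambda)$. For $\lambda\neq 0$ the group $H^p(\A_g,\V_\lambda)$ vanishes when $p<g$, by Borel's theorem with the range given in \cite{tshishiku}. For $\lambda=0$ the two groups are spanned by $1$ and $\lambda_1$ \cite{hainA3}. We conclude by the last integral in \eqref{hodgeintegrals}.

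Finally let $p=1$. Restriction embeds $\IH^1(\A_3,t_{0\ast}\V_\lambda)$ in $H^1(\M_3,\V_\lambda)$. By Johnson's theorem this group is zero unless $\lambda=(1,1,1)$, in which case it is spanned by the class of the Ceresa cycle \cite{haintorelli}. The decomposition theorem for $\M_3^\ct\to\A_3$ lets us regard $a$ as a class in $H^1(\M_3^\ct,\V_{1,1,1})$. The duality pairing becomes the cup product, since a pairing on an intersection complex is determined by its restriction to a dense open set.

The invariant part of $a\cup a$ restricts on $\M_3$ to a nonzero multiple of $\lambda_1$. This is a theorem of Morita; see \cite{hainreed}. So it equals $u\lambda_1+v\delta_1$ with $u\neq0$. Now
$$\int_{\MM_3}\lambda_3\lambda_1^2\delta_1=\int_{\MM_{1,1}}\lambda_1\cdot\int_{\MM_{2,1}}\lambda_1^2\lambda_2=0,$$
because $\lambda_1^2\lambda_2$ is pulled back from the threefold $\MM_2$. The pairing is therefore $u\int_{\MM_3}\lambda_1^3\lambda_3\neq0$.
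\end{proof}

\begin{prop}\label{ctkernel}
The kernel of $\PH^{\mathrm{even}}(X)\to G_{g,n}^\ct$ is contained in $F^{-g}H^\bullet(X)$.
\end{prop}

\begin{proof}
Fix a decomposition of $\R t_\ast\Q$ into shifted simple Hodge modules. Let $\alpha\in\PH^{2d}(X)$ lie outside $F^{-g}$. Then $\alpha$ has a nonzero component $a\in H^j(\A_g,\mathcal S)$ as in Lemma \ref{lowdegree}. This component has the lowest possible weight, and so does $\lambda_1^{-g-j}a$.

The projection $\R t_\ast\Q[m]\to\mathcal S[-i]$ is Verdier dual to a map $\mathcal S[i]\to\R t_\ast\Q[m]$. Let $\beta\in H^\bullet(X)$ be the image of $\lambda_1^{-g-j}a$ under this map. Then $\beta\in\PH^\bullet(X)$. If $\overline\alpha$ and $\overline\beta$ are extensions to $\MM_{g,n}$, then
$$\int_{\MM_{g,n}}\lambda_g\overline\alpha\overline\beta=\int_X t^\ast\widetilde\lambda\cdot\alpha\beta=\big\langle\widetilde\lambda\,a,\lambda_1^{-g-j}a\big\rangle\neq0 .$$
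So $\alpha$ has nonzero image in $G_{g,n}^\ct$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(i)]
The kernel in Proposition \ref{ctkernel} has center at least $m-g=s$, by Lemma \ref{leray}. The image has center at least $s$, by Proposition \ref{descent}. By Lemma \ref{centers} the same holds for $\PH^{\mathrm{even}}(X)$ and for its submodule $\RH^\bullet(X)$.
\end{proof}

\section{Curves with rational tails}\label{rationaltails}

\subsection{Twisted tautological classes: review of results of Petersen, Tavakol and Yin}
Let $\CC_g^n$ be the $n$-fold fibered power of the universal curve over $\M_g$, with fiber $C^n$. By \cite{pty}, tautological correspondences give a decomposition
\begin{equation}\label{ptydecomposition}
R^\bullet(\CC_g^n)\cong\bigoplus_{p,\lambda}R^p(\lambda)\otimes\Hom_{\Sp(2g)}\big(V_\lambda,H^\bullet(C^n)\big).
\end{equation}
Here $R^p(\lambda)$ is a group of tautological classes with twisted coefficients, indexed so that its cycle class map has target $H^p(\M_g,\V_\lambda)$. In cohomology the same correspondences split the Leray filtration.

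The sum $\mathsf T^\bullet=\bigoplus_\lambda R^\bullet(\lambda)\otimes V_\lambda^\ast$ is a graded commutative algebra. Put $U=V_{1,1,1}$. A theorem of Kawazumi and Morita, lifted to Chow groups in \cite{pty}, says that $\mathsf T^\bullet$ is a quotient of
$$\wedge^\bullet U/(V_{2,2}),$$
where $U$ has degree $1$ and $V_{2,2}\subset\wedge^2U$. The invariant part of $\mathsf T^\bullet$ is $R^\bullet(\M_g)$, and integration against $\lambda_g\lambda_{g-1}$ defines a nonzero invariant functional $\phi\colon\mathsf T^{2g-4}\to\Q$. Under \eqref{ptydecomposition}, the kernel of the socle pairing of $\CC_g^n$ corresponds to the kernel of the pairing $\phi(xy)$ on $\mathsf T^\bullet$.

\subsection{The pairing below the middle degree}

\begin{prop}\label{twistedpairing}
If $g\leq5$ and $p\leq g-3$, then the pairing $\phi(xy)$ has no kernel in $\mathsf T^p$.
\end{prop}

\begin{proof}
For $p=0$ this says that $\phi\neq0$. For $p=1$, a nonzero kernel would be all of the irreducible representation $U$, which generates the algebra, and $\phi$ would vanish. There remains the case $g=5$, $p=2$. Here \cite{haininf}
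$$\wedge^2U=V_{2,2,1,1}\oplus V_{2,2}\oplus V_{1,1,1,1}\oplus V_{1,1}\oplus V_0 .$$
The summands are distinct, so it suffices to show that none of them except $V_{2,2}$ maps to the kernel. For $V_0$ this holds because $\phi(\kappa_1^3)\neq0$ \cite{faber}.

\smallskip
\emph{The summand $V_{2,2,1,1}$.} Suppose that it maps to the kernel. Then $\phi$ corresponds to a nonzero invariant vector $w\in\wedge^6U\subset U^{\otimes6}$ which, in each pair of tensor factors, lies in $V_{1,1,1,1}\oplus V_{1,1}\oplus V_0$. The Casimir operator acts on $V_{1^r}$ by $r(12-r)$. It is $27$ on $U$, and at most $32$ on these three summands. On $U^{\otimes6}$ it equals
$$\sum_{a<b}\Omega_{ab}-4\sum_a\Omega_a,$$
where $\Omega_a$ and $\Omega_{ab}$ are the Casimir operators of one factor and of a pair of factors. Choose a Hermitian form invariant under the compact real form of $\Sp(10)$. As $w$ is invariant, we get
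$$0\leq(15\cdot32-24\cdot27)\,\|w\|^2=-168\,\|w\|^2,$$
a contradiction.

\smallskip
\emph{The summands $V_{1,1}$ and $V_{1,1,1,1}$.} In each we exhibit a class whose square is a nonzero multiple of $\kappa_1^2$. Write $\int$ for pushforward to $\M_g$. Let $e=-\psi\in R^1(\CC_g)$, $\chi=2-2g$ and $\nu=-2g$. Define classes $c$, $o$ and $z$ by
$$c=\frac{\kappa_1}{2\chi},\qquad e=\chi o+c,\qquad z=\int o^3 .$$
Then $\int o=1$ and $\int o^2=0$, so that
$$\int eo^2=\chi z,\qquad \int e^2o=\chi^2z+c^2,\qquad \int e^3=\chi^3z+3\chi c^2=-\kappa_2 .$$
The correspondence $\pi=\Delta-o_1-o_2$ is the projector onto the first cohomology of the fibers, and its restriction to the diagonal is $\nu o+c$.

A symmetric class $S$ on $\CC_g^r$ which is fixed by $\pi^{\otimes r}$ has coefficients in $\wedge^r\V_1$. Put $|S|^2=\int S^2$. Let $\tr S$ be obtained by restricting to the diagonal of two factors and integrating that point out. Thus $\tr\pi=\nu$. The traceless part $S_0$ has coefficients in $\V_{1^r}$. We have the usual formulas for symmetric tensors in dimension $\nu$:
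\begin{align*}
|S_0|^2&=|S|^2-\frac1\nu(\tr S)^2 && (r=2),\\
|S_0|^2&=|S|^2-\frac{6}{\nu+4}\,|(\tr S)_0|^2-\frac{3}{\nu(\nu+2)}(\tr\tr S)^2 && (r=4).
\end{align*}
These are identities in the Brauer algebra, valid whenever the denominators are nonzero.

Take $A=\pi^{\otimes2}(\Delta\cdot o_1)$ and $B=\pi^{\otimes4}(\Delta_{1234})$, so that $A_0\in R^2(1,1)$ and $B_0\in R^2(1,1,1,1)$. We have $\tr A=c$ and $\tr B=\nu A+c\pi$. Using $\Delta^2=e\Delta$ we find
\begin{align*}
|A|^2&=\int o_1o_2\pi^2=\int o^2(e-4o)+2z=\nu z,\\
|B|^2&=\int\pi^4=\int(e^3-8e^2o+24eo^2-32o^3)+8z\\
&=(\chi^3-8\chi^2+24\chi-24)z+(3\chi-8)c^2 .
\end{align*}
In genus $5$ we have $\kappa_1^2=\frac{72}{5}\kappa_2$ \cite{faber}. Hence $c=-\kappa_1/16$ and $z=-\frac{7}{576}c^2$, and
$$|A_0|^2=\frac{319}{1440}c^2,\qquad |B_0|^2=\Big(-\frac{1219}{72}+\frac{1595}{72}-15\Big)c^2=-\frac{88}{9}c^2 .$$
Since $\phi(\kappa_1^3)\neq0$, neither $A_0$ nor $B_0$ lies in the kernel.
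\end{proof}

\begin{rem}
In genus $4$ the representation $V_{1,1,1,1}$ does not occur in $\wedge^2U$, so $B_0$ must vanish. With $\kappa_1^2=\frac{32}{3}\kappa_2$ the formulas above do give $|B_0|^2=(-12+28-16)c^2=0$.
\end{rem}

\subsection{Passing to rational tails}

\begin{proof}[Proof of Theorem \ref{mainthm}(ii)]
Let $X=\M_{g,n}^\rt$. By Lemmas \ref{centers} and \ref{leray} and Proposition \ref{descent}, it is enough to show that a nonzero class $\alpha\in\RH^\bullet(X)$ which maps to zero in $G_{g,n}^\rt$ has Leray degree at least $g-2$ over $\M_g$. Let $p$ be its Leray degree.

Consider the contraction $\rho\colon X\to\CC_g^n$. The fiber of $X\to\M_g$ is the Fulton--MacPherson space $C[n]$, whose cohomology is generated over $H^\bullet(C^n)$ by the boundary divisors \cite{fm}. Let $\delta$ run over the monomials in these divisors. By Poincar\'e duality on $C[n]$, the maps $\rho_\ast(\delta\cdot{-})$ together embed $H^\bullet(C[n])$ in a sum of copies of $H^\bullet(C^n)$. As a map of semisimple local systems this embedding splits.

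It follows that for some $\delta$ the tautological class $\rho_\ast(\delta\alpha)$ has Leray degree exactly $p$. By the projection formula it lies in the kernel of the socle pairing of $\CC_g^n$. Its components in \eqref{ptydecomposition} then give a nonzero element of $\mathsf T^p$ in the kernel of $\phi(xy)$. So $p\geq g-2$ by Proposition \ref{twistedpairing}.
\end{proof}

\begin{cor}\label{chow}
If $g\leq5$ and $d\leq e\leq s-d$, then $\dim R^d(\M_{g,n}^\rt)\leq\dim R^e(\M_{g,n}^\rt)$.
\end{cor}

\begin{proof}
By Theorem \ref{mainthm} it suffices to prove the inequality for the kernel of the cycle class map. The blow-up formula for tautological rings \cite{wonderful} shows that \eqref{ptydecomposition} holds for $\M_{g,n}^\rt$ with $C[n]$ in place of $C^n$, compatibly with cycle classes. So this kernel is a sum of copies of the graded spaces $\Hom_{\Sp(2g)}(V_\lambda,H^\bullet(C[n]))$, shifted by those $p$ for which $R^p(\lambda)\to H^p(\M_g,\V_\lambda)$ has a kernel. A homologically trivial class lies in the kernel of the pairing, so $p\geq g-2$ by Proposition \ref{twistedpairing}. By hard Lefschetz on $C[n]$, each summand has symmetric unimodal Betti numbers about the cohomological degree $n+p\geq s$.
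\end{proof}

\section{Curves of compact type in arbitrary genus}\label{arbitrary}

Fix $d\geq1$, and put $b=3d+1$. We use the following form of Harer's stability theorem and the Madsen--Weiss theorem \cite{wahl,mw,looijenga}. In genus at least $b$ and degrees at most $2d$, the cohomology of a moduli space of smooth curves with markings, some of which may carry tangent directions, is generated by $\kappa$ and $\psi$ classes. In the same range, sewing in a fixed surface at a marking with a tangent direction induces an isomorphism in cohomology.

\subsection{A stratification}
The idea of stratifying by the components of large genus goes back to Teleman \cite{teleman}. Call a component of a curve \emph{large} if its genus is at least $b$, and \emph{small} otherwise. The \emph{type} of a curve of compact type is the tree $\tau$ obtained from its dual tree by contracting all edges between small vertices, with each vertex remembered as large or small. The curves of type $\tau$ form a locally closed substack
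$$S_\tau=\Big[\prod_{v\text{ large}}\M_{g_v,n_v}\times\prod_{w\text{ small}}Z_{g_w,n_w}\Big/\Aut\tau\Big],$$
where $Z_{g_w,n_w}\subset\M^\ct_{g_w,n_w}$ is the closed locus of curves with only small components. Put
$$\varphi(\tau)=\sum_{v\text{ large}}(2g_v-2+n_v)^2 .$$
Smoothing nodes changes the type only if a node on a large component is smoothed or a new large component is created. In both cases $\varphi$ strictly increases. So the sets $\{\varphi\geq c\}$ are open, and each stratum is open and closed in its level set.

The cohomology with supports in $S_\tau$ is its Borel--Moore homology, up to reindexing. If $\tau$ has $e$ edges, then
\begin{equation}\label{supports}
H^{\bullet+2e}_{S_\tau}\cong\Big(\bigotimes_vH^\bullet(\M_{g_v,n_v})\otimes\bigotimes_wH^\bullet_{Z_{g_w,n_w}}(\M^\ct_{g_w,n_w})\Big)^{\Aut\tau}.
\end{equation}
We use the same stratification when some of the markings carry tangent directions.

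\begin{lem}\label{degeneration}
Let $Y$ be a moduli space of pointed curves of compact type, with tangent directions at some of the markings. Let $V\subset Y$ be an open union of strata on which these markings lie on large components. Then $H^i(Y)\to H^i(V)$ is surjective for $i\leq2d$. If $S\subset V$ is a closed union of strata, then $H^{2d}_S(V)\to H^{2d}(V)$ is injective.
\end{lem}

\begin{proof}
Let $V_c=V\cap\{\varphi\geq c\}$. We prove surjectivity onto $H^i(V_c)$ by descending induction on $c$. It suffices to extend to $Y$ the image in $H^i(V_c)$ of a class in $H^i_{S_\tau}$, where $\varphi(\tau)=c$.

In \eqref{supports}, the factors at the large vertices are polynomials in $\kappa$ and $\psi$ classes, so they extend to the moduli spaces of compact type. We get a Borel--Moore class on $\prod_v\M^\ct_{g_v,n_v}\times\prod_wZ_{g_w,n_w}$, with tangent directions understood. Push it forward along the proper gluing map to $Y$. Degenerating a large component lowers $\varphi$, so after division by $|\Aut\tau|$ this is the required extension.

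Applying the first statement to $V\setminus S$, we see that $H^{2d-1}(V)\to H^{2d-1}(V\setminus S)$ is surjective. This is equivalent to the second statement.
\end{proof}

\subsection{Detecting a class on curves with fixed tails}

\begin{prop}\label{tails}
Let $\alpha\in H^{2d}(\M_{g,n}^\ct)$ be nonzero. There is a decomposition $g=g'+h_1+\dots+h_r$, with
$$2\leq g'\leq(d+1)b,\qquad 0\leq r\leq d+1,\qquad h_i\geq1,$$
such that $\alpha$ has nonzero pullback under the map $\M^\ct_{g',n+r}\to\M_{g,n}^\ct$ which attaches fixed smooth curves of genera $h_1,\dots,h_r$.
\end{prop}

\begin{proof}
Take the largest $c$ such that $\alpha$ is nonzero on $\{\varphi\geq c\}$. There it comes from cohomology with supports in $\{\varphi=c\}$. So there is a type $\tau$ with $\varphi(\tau)=c$ and a nonzero class $\gamma\in H^{2d}_{S_\tau}$ whose image on the open set $W=\{\varphi>c\}\cup S_\tau$ is $\alpha$. Since $\gamma\neq0$, the stratum $S_\tau$ has codimension at most $d$. It therefore contains a curve with at most $d+1$ components.

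Let $v_1,\dots,v_r$ be the large vertices of $\tau$ of genus greater than $b$. Put $h_i=g_{v_i}-b$ and $g'=g-\sum h_i$. These numbers satisfy the stated bounds. If $r=0$ there is nothing more to prove.

Let $Y$ be the bundle over $\M^\ct_{g',n+r}$ of tangent directions at the last $r$ markings. Choose small coordinate discs at these markings, varying smoothly over $Y$, and replace them by fixed bordered surfaces of genera $h_i$. This defines a smooth map $\iota\colon Y\to\M_{g,n}^\ct$. By pinching the seams, $\iota$ is homotopic to the composite of $Y\to\M^\ct_{g',n+r}$ with the map in the statement. So we need to show that $\iota^\ast\alpha\neq0$. The sewing takes place away from the nodes, so $\iota$ is transverse to the boundary strata.

Let $V\subset\iota^{-1}(W)$ be the open set where the last $r$ markings lie on large components, and let $S=V\cap\iota^{-1}(S_\tau)$. When these markings lie on large components, $\iota$ does not change which components are large. Hence $V$ is a union of strata and $S$ is a closed union of strata in $V$. Each stratum in $S$ is open and closed in $S$, because a smoothing which changes the type in $V$ strictly increases $\varphi\circ\iota$.

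One of these strata has the type $\tau'$ obtained from $\tau$ by lowering the genus of each $v_i$ to $b$ and placing the $i$th new marking on $v_i$. In terms of \eqref{supports}, the pullback $H^{2d}_{S_\tau}\to H^{2d}_{S_{\tau'}}$ is the stability isomorphism at the vertices $v_i$ and the identity at the other vertices. It is therefore injective, and $\iota^\ast\gamma\neq0$ in $H^{2d}_S(V)$. Its image in $H^{2d}(V)$ is the restriction of $\iota^\ast\alpha$, which is nonzero by Lemma \ref{degeneration}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{allgenus}]
Let $\alpha\in\PH^{2d}(\M_{g,n}^\ct)$ be nonzero, and take $g'$ and $h_1,\dots,h_r$ as in Proposition \ref{tails}. We now let the tails vary. Pullback along the gluing map gives a ring homomorphism
$$\PH^\bullet(\M_{g,n}^\ct)\longrightarrow H^\bullet(\M^\ct_{g',n+r})\otimes G^\ct_{h_1,1}\otimes\dots\otimes G^\ct_{h_r,1}.$$
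The image of $\alpha$ is nonzero, since its component of degree $0$ in the last $r$ factors is nonzero. The class $L$ pulls back to a sum of ample classes on the factors.

The first factor has center at least $n+r$ by Lemma \ref{leray}, and $G^\ct_{h_i,1}$ has center at least $2h_i-2$ by Proposition \ref{descent}. By Lemma \ref{centers} the tensor product has center at least
$$n+2(g-g')-r\ \geq\ s+3-(d+1)(2b+1)\ =\ s-(6d^2+9d).$$
Hence $L^j\alpha\neq0$ whenever $2d+j\leq s-(6d^2+9d)$.
\end{proof}

\end{document}
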